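\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}

\title[Homogeneous optimal transport: a short proof]{A short construction of homogeneous optimal transport maps between oblique cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collins, Firester and Tong proved that two strongly oblique convex cones with homogeneous doubling densities are joined by a homogeneous optimal transport map with a $C^{1,\epsilon}$ potential. We give a short proof that uses no theorem on optimal transport or on the Monge-Amp\`ere equation. The potential is a power of the support function of a body maximizing a weighted volume product, and its regularity follows by comparing the masses of caps. The method also applies to targets that split off lines.
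\end{abstract}
\maketitle

\section{Introduction}

Optimal maps for the quadratic cost are gradients of convex functions \cite{Brenier,GM}. Between convex domains they are H\"older continuous up to the boundary. This is due to Caffarelli \cite{Caf1,Caf2} for densities between two positive constants, and to Jhaveri-Savin \cite{JS} for doubling measures. Finer boundary behavior is governed by homogeneous maps between cones, which arise as blow-up limits through the monotonicity formula of Collins-Tong \cite{CT}. Such maps also model the ends of certain complete Calabi-Yau metrics \cite{CTY}.

Homogeneous maps onto a half-space were constructed by Collins-Tong-Yau \cite{CTY} and Collins-Firester \cite{CF}. Collins-Firester-Tong \cite{CFT} then treated all pairs of cones satisfying an obliqueness condition. The purpose of this paper is to give an elementary proof of their theorem, including its regularity statement.

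Let $P,\Sigma\subset\bR^n$ be convex bodies with the origin in their interiors, and consider the closed cones
\[
\tC=\{(t\theta,t):\theta\in P,\ t\ge0\},\qquad \tC'=\{(t\theta,t):\theta\in \Sigma,\ t\ge0\}.
\]
They carry measures $\mu$ and $\nu$ whose densities are homogeneous of degrees $\alpha$ and $\beta$. The conditions on the densities are recalled in Section~\ref{sec:prelim}. A \emph{homogeneous optimal transport map} is the gradient of a homogeneous convex function $\varphi$ with $(\nabla\varphi)_\#\mu=\nu$. H\"older norms on a cone are always taken over bounded subsets.

\begin{defn}
The pair $(\tC,\tC')$ is \emph{strongly oblique} if $\la x,y\rg>0$ for all nonzero $x\in\tC'$ and $y\in\tC$.
\end{defn}

\begin{theorem}[{\cite[Theorem 1.1]{CFT}}]\label{thm:main}
Let $(\tC,\tC')$ be strongly oblique, and let $\mu,\nu$ have homogeneous, locally finite, doubling densities. Then there is a convex function $\varphi$, homogeneous of degree $1+\frac{n+1+\alpha}{n+1+\beta}$, such that $(\nabla\varphi)_\#\mu=\nu$. Moreover, $\varphi\in C^{1,\epsilon}(\tC)$ for some $\epsilon>0$, and $\nabla\varphi(\tC)=\tC'$.
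\end{theorem}

The argument extends to targets containing lines. Let $\Sigma=\Sigma^k\times\bR^{n-k}$, where $k<n$ and $\Sigma^k$ is a convex body, and let $\tC'$ be the closure of the cone over $\Sigma$. Write $L$ for the factor $\bR^{n-k}$, and put $W=L^\perp\subset\bR^{n+1}$.

\begin{defn}
The pair $(\tC,\tC')$ is \emph{strongly partially oblique} if $\la x,y\rg>0$ for all nonzero $x\in\tC'\cap W$ and $y\in\tC\cap W$.
\end{defn}

\begin{theorem}\label{thm:partial}
Let $(\tC,\tC')$ be strongly partially oblique, and let $\mu,\nu$ have homogeneous, locally finite densities with $\beta>\alpha>-(k+1)$. Suppose that $\nu$ is invariant under translations along $L$, and that the density of $\mu$ on $P$ is at least $c\operatorname{dist}(\cdot,\partial P)^{1+\alpha}$ for some $c>0$. Then there is a homogeneous optimal transport map $\nabla\varphi$. If in addition $\mu$ has a doubling density and $\nu$ is a doubling measure on $\tC'$, then $\varphi\in C^{1,\epsilon}(\tC)$ for some $\epsilon>0$, and $\nabla\varphi(\tC)=\tC'$.
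\end{theorem}

\begin{remark}
Theorem~\ref{thm:partial} corresponds to \cite[Theorem 1.2]{CFT}. The invariance of $\nu$ and the lower bound on $\alpha$ are not stated there, but both are used in its proof. For regularity we ask that the measure $\nu$ itself be doubling, as in the wording of that theorem. Section 2 of \cite{CFT} instead imposes doubling on the link $\Sigma$. Under that condition alone we prove the existence in Theorem~\ref{thm:partial}, but not the regularity. Theorem~\ref{thm:main} carries no such qualification.
\end{remark}

The proof in \cite{CFT} reduces the problem to a free boundary Monge-Amp\`ere equation on $P$ and minimizes an energy. It then identifies the minimizer through an auxiliary Kantorovich problem, and quotes \cite{GM,Caf1,JS}. According to \cite[Remark 1.1]{CFT}, Andreasson and Hultgren found a similar theorem independently; we have not seen their argument. The closest work to ours is the sequel \cite{CFT2}, which concerns Lebesgue measure and goes well beyond oblique pairs. There, homogeneous maps are found as critical points of a conical Mahler volume, and criticality is related to the Kantorovich formulation.

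We use the weighted form of that volume. For a convex body $B\subset\tC'$ with polar body $B^\circ\subset\tC$, it is
\[
\cM(B)=\mu(B^\circ)^{\frac1{n+1+\alpha}}\,\nu(B)^{\frac1{n+1+\beta}}.
\]
Functionals of this type also appear in the study of weighted Blaschke-Santal\'o inequalities \cite{CKLR,Kol}, and we claim no novelty for $\cM$. The simplification lies in the two steps that follow its maximization.

First, we move the points of a maximizer along their rays. The resulting first variation is already the identity $(\nabla\varphi)_\#\mu=\nu$, so no auxiliary transport problem and no equation on the link is needed. This way of differentiating a supremum is familiar from Gangbo \cite{Gangbo} and from Huang-Lutwak-Yang-Zhang \cite{HLYZ}.

Second, we replace the boundary regularity theory by one estimate, Proposition~\ref{prop:sym}. It rests on the fact that $1-\la x,y\rg$ is nonnegative on $B\times B^\circ$ and affine in each variable. No centered sections, Alexandrov estimates or limiting arguments occur. The idea of playing the mass of a section against that of a thin slab is Caffarelli's. The estimate is a form of the engulfing property \cite{GH}, which Jabin-Mellet \cite{JM} also derive from the transport problem. The passage from engulfing to $C^{1,\epsilon}$ follows Forzani-Maldonado \cite{FM}.

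Section~\ref{sec:prelim} computes the first variation of $\cM$. Section~\ref{sec:strict} proves Theorem~\ref{thm:main}. Section~\ref{sec:partial}, which is not needed for that theorem, proves Theorem~\ref{thm:partial}.

\section{Preliminaries and variational framework}\label{sec:prelim}

We identify $P$ and $\Sigma$ with the slices of $\tC$ and $\tC'$ at height one. We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ if also $g\lesssim f$. Besides the separation theorem, we use three classical facts about convex sets; see \cite{Sch}.
\begin{itemize}
\item The support function $u_B(y)=\max_{x\in B}\la x,y\rg$ of a compact convex set $B$ is differentiable almost everywhere. It is differentiable at $y$ exactly when the maximizer is unique, and the maximizer is then $\nabla u_B(y)$.
\item (Blaschke) A bounded sequence of nonempty compact convex sets has a subsequence converging in the Hausdorff distance. The support functions then converge locally uniformly.
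\item (John) A convex body $Q\subset\bR^d$ contains an ellipsoid $E$ with $Q\subset dE$. Ellipsoids are always dilated about their centers.
\end{itemize}

Put $a=n+1+\alpha$ and $b=n+1+\beta$. The conditions on the densities are as follows.
\begin{itemize}
\item \emph{Homogeneous:} in the coordinates $(t\theta,t)$, we have $d\mu=t^{a-1}h_P(\theta)\,dt\,d\theta$ and $d\nu=t^{b-1}h_\Sigma(\theta)\,dt\,d\theta$. The functions $h_P,h_\Sigma\ge0$ vanish outside $P,\Sigma$, and have positive integrals.
\item \emph{Locally finite:} $a,b>0$, and $h_P,h_\Sigma$ are bounded.
\item \emph{Doubling:} the measures $h_P\,d\theta$ and $h_\Sigma\,d\theta$ are doubling on $P$ and $\Sigma$. Here a measure $\sigma$ is doubling on a convex set $X$ if $\sigma(E)\lesssim\sigma(\frac12E)$ for all ellipsoids $E$ centered in $X$.
\end{itemize}
Doubling is used only for regularity. In the setting of either theorem, $\mu$ and $\nu$ are finite on bounded sets.

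Let $w$ and $f>0$ be continuous on $\tC\setminus\{0\}$, and homogeneous of degrees one and zero respectively. Integrating along rays gives, for Borel sets $S\subset\tC$,
\begin{equation}\label{eq:polar}
\mu\{w\le1\}=\frac1a\int_P (w_+)^{-a}h_P\,d\theta,\qquad
\mu\{f(y)y:y\in S\}=\int_S f^a\,d\mu .
\end{equation}
The same formulas hold for $\nu$, with $b$ in place of $a$.

A \emph{competitor} is a compact convex set $B\subset\tC'$ with $\nu(B)>0$. We define
\[
B^\circ=\{y\in\tC:u_B(y)\le1\},\qquad \cM(B)=\mu(B^\circ)^{1/a}\,\nu(B)^{1/b}.
\]
Dilating $B$ by $\lambda$ multiplies $\mu(B^\circ)$ by $\lambda^{-a}$ and $\nu(B)$ by $\lambda^b$, so it leaves $\cM$ unchanged. The \emph{saturation} of $B$ is
\[
\hat B=\{x\in\tC':\la x,y\rg\le u_B(y)\text{ for all }y\in\tC\}\supset B .
\]
It is bounded, because $e_{n+1}$ is interior to $\tC$, and $\la x,z\rg\le\la x,e_{n+1}+z\rg\le u_B(e_{n+1}+z)$ for all $x\in\hat B$ and all small $z$. Since $u_{\hat B}=u_B$ on $\tC$, saturation does not decrease $\cM$.

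We call $B$ \emph{admissible} if $B=\hat B$ and $u_B>0$ on $\tC\setminus\{0\}$. In that case we write
\[
u=u_B,\qquad A=B^\circ,\qquad v=u_A .
\]
Then $A=\{y\in\tC:u\le1\}$ and $B=\{x\in\tC':v\le1\}$ are convex bodies, $u\sim|y|$ on $\tC$, and $v\sim|x|$ on $\tC'$. If $u$ is differentiable at $y\in\tC\setminus\{0\}$, then $\nabla u(y)\in B$ and $\la\nabla u(y),y/u(y)\rg=1$. Hence $v(\nabla u(y))=1$.

\begin{lem}\label{lem:variation}
Let $B$ be admissible, and let $\chi$ be continuous and homogeneous of degree zero on $\tC'\setminus\{0\}$. Let $B_t$ be the convex hull of $\{e^{t\chi(x)}x:x\in B\}$, the origin being left fixed. Then, as $t\to0$ from either side,
\begin{equation}\label{eq:variation}
\cM(B_t)\ge\cM(B)\bigl(1+t\Delta(\chi)+o(t)\bigr),
\end{equation}
where
\[
\Delta(\chi)=\frac1{\nu(B)}\int_B\chi\,d\nu-\frac1{\mu(A)}\int_A\chi(\nabla u)\,d\mu .
\]
\end{lem}

\begin{proof}
Write $u_t=u_{B_t}$. Fix $y\in\tC\setminus\{0\}$, and choose $x_t\in B$ with $u_t(y)=e^{t\chi(x_t)}\la x_t,y\rg$. Then
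\[
e^{t\chi(x_0)}\le u_t(y)/u(y)\le e^{t\chi(x_t)} .
\]
Thus $u_t/u=1+O(t)$ uniformly, and $\la x_t,y\rg\to u(y)$. If $u$ is differentiable at $y$, uniqueness of the maximizer forces $x_t\to x_0=\nabla u(y)$. Therefore $(u_t/u-1)/t\to\chi(\nabla u)$ boundedly almost everywhere. By \eqref{eq:polar} and the inequality $s^{-a}\ge1-a(s-1)$,
\begin{equation}\label{eq:tangent}
\begin{aligned}
\mu(B_t^\circ)=\int_A\Bigl(\frac{u_t}{u}\Bigr)^{-a}d\mu
&\ge\mu(A)-a\int_A\Bigl(\frac{u_t}{u}-1\Bigr)d\mu\\
&=\mu(A)-at\int_A\chi(\nabla u)\,d\mu+o(t).
\end{aligned}
\end{equation}
Also $\nu(B_t)\ge\int_Be^{bt\chi}\,d\nu=\nu(B)+bt\int_B\chi\,d\nu+o(t)$. Taking roots and multiplying gives \eqref{eq:variation}.
\end{proof}

We call an admissible $B$ \emph{critical} if $\Delta(\chi)=0$ for every $\chi$. This property is invariant under dilation, and we always dilate a critical body so that $\mu(A)=\nu(B)$. Criticality then says that two finite measures on the unit sphere agree. That is,
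\begin{equation}\label{eq:balance}
\mu\{y\in A:\nabla u(y)\in\Gamma\}=\nu(B\cap\Gamma)\quad\text{for all Borel cones }\Gamma\subset\tC'\setminus\{0\}.
\end{equation}

\begin{lem}\label{lem:transport}
If $B$ is critical and $p=1+a/b$, then $\varphi=u^p/p$ is convex and $(\nabla\varphi)_\#\mu=\nu$.
\end{lem}

\begin{proof}
Since $0\in B$, we have $u\ge0$, so $\varphi$ is convex. Almost everywhere on $\tC$ we have $\nabla\varphi=u^{a/b}\nabla u$, and hence $v(\nabla\varphi)=u^{a/b}$. For $r>0$, homogeneity and \eqref{eq:balance} give
\[
\mu\{\nabla\varphi\in rB\cap\Gamma\}=\mu\{y\in r^{b/a}A:\nabla u(y)\in\Gamma\}=r^b\,\nu(B\cap\Gamma)=\nu(rB\cap\Gamma).
\]
The sets $rB\cap\Gamma$ have finite measure and are closed under intersection. They exhaust $\tC'\setminus\{0\}$ and generate its Borel sets, so the two measures coincide.
\end{proof}

\section{Maximizing solutions for strongly oblique cones}\label{sec:strict}

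Assume the hypotheses of Theorem~\ref{thm:main}. By compactness, there is $\delta>0$ with $\la x,y\rg\ge\delta|x||y|$ on $\tC'\times\tC$.

\begin{prop}\label{prop:exist}
There is a critical body.
\end{prop}

\begin{proof}
Take a maximizing sequence $B_j$ for $\cM$, dilated so that $\max_{B_j}|x|=1$. Then $u_{B_j}(y)\ge\delta|y|$ on $\tC$. A subsequence converges to a compact convex set $B\subset\tC'$ with the same lower bound. By \eqref{eq:polar}, $\mu(B_j^\circ)\to\mu(B^\circ)<\infty$. Every neighborhood of $B$ eventually contains $B_j$, so $\limsup\nu(B_j)\le\nu(B)$. Hence $B$ is a maximizer. Its saturation is an admissible maximizer, which is critical by Lemma~\ref{lem:variation}.
\end{proof}

Together with Lemma~\ref{lem:transport}, this produces the transport map. It remains to prove regularity. Fix a critical body $B$; from now on, constants may depend on it. For compact sets $S\subset\tC\setminus\{0\}$ and $S'\subset\tC'\setminus\{0\}$, we measure the rays that they meet by
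\[
[S]=\mu(A\cap\bR_{>0}S),\qquad [S']=\nu(B\cap\bR_{>0}S').
\]
We also write $S^z=\frac23z+\frac13S$ for the contraction of $S$ towards $z$. We begin by restating the doubling condition in these terms.

\begin{lem}\label{lem:doubling}
There is $D>1$ such that $[S]\le D[S^z]$ whenever $z\in S$ and $S$ is a compact convex subset of $A\cap\{u\ge\frac12\}$ or of $B\cap\{v\ge\frac12\}$.
\end{lem}

\begin{proof}
Let $\sigma$ be an absolutely continuous doubling measure on a convex set $X\subset\bR^d$. We claim that for compact convex $Q\subset X$, $w\in Q$ and $0<t<1$,
\begin{equation}\label{eq:john}
\sigma(Q)\le C_t\,\sigma\bigl(w+t(Q-w)\bigr).
\end{equation}
We may assume that $Q$ has interior. Choose an ellipsoid with $E\subset w+t(Q-w)\subset dE$. Since $w\in dE$, we get $Q\subset(3d/t)E$, and repeated doubling gives \eqref{eq:john}.

Now let $S\subset A\cap\{u\ge\frac12\}$, and let $\pi(y)=y/y_{n+1}$ be the projection to $P$. It preserves convexity, and $[S]\sim\int_{\pi(S)}h_P\,d\theta$ by \eqref{eq:polar}. For $y\in S$,
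\[
\pi\bigl(\tfrac23z+\tfrac13y\bigr)=\pi(z)+\frac{y_{n+1}}{2z_{n+1}+y_{n+1}}\bigl(\pi(y)-\pi(z)\bigr).
\]
The fraction is at least a fixed $t>0$, since $y_{n+1}\sim u\sim1$ on $S$. Thus the convex set $\pi(S^z)$ contains $\pi(z)+t(\pi(S)-\pi(z))$, and \eqref{eq:john} applies. The proof for $B$ is identical.
\end{proof}

A \emph{partner} of $y\in\tC\setminus\{0\}$ is a maximizer of $\la\cdot,y\rg$ on $B$. A partner of $x\in\tC'\setminus\{0\}$ is a maximizer of $\la x,\cdot\rg$ on $A$. Partners depend only on the ray of a point.

\begin{lem}\label{lem:compare}
If $S'$ contains all partners of points of $S$, then $[S]\le[S']$. If $S$ contains all partners of points of $S'$, then $[S']\le[S]$.
\end{lem}

\begin{proof}
By \eqref{eq:balance}, $[S']$ is the $\mu$-measure of $\{y\in A:\nabla u(y)\in\bR_{>0}S'\}$. For almost every $y$, the points $\nabla u(y)$ and $y/u(y)$ are partners of each other. So, up to a null set, this set contains $A\cap\bR_{>0}S$ in the first case, and is contained in it in the second.
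\end{proof}

The function
\[
G(x,y)=1-\la x,y\rg
\]
is nonnegative on $B\times A$ and affine in each variable. We call its zeros in $B\times A$ \emph{contact pairs}. The following estimate is the heart of the regularity proof.

\begin{prop}\label{prop:sym}
There is $M$ such that $G(x_1,y_0)\le M\,G(x_0,y_1)$ for any two contact pairs $(x_0,y_0)$ and $(x_1,y_1)$.
\end{prop}

\begin{proof}
Since $G$ is bounded, it suffices to prove $G(x_1,y_0)\le Ms$ whenever $G(x_0,y_1)<s\le\frac16$. Consider the caps and slabs
\begin{gather*}
A(r)=\{y\in A:G(x_0,y)\le r\},\qquad B(r)=\{x\in B:G(x,y_1)\le r\},\\
T(r)=\{y\in A(3s):G(x_1,y)\le r\}.
\end{gather*}
They are compact and convex, with $y_0,y_1\in A(s)$ and $x_0,x_1\in B(s)$. We have $u\ge\la x_0,\cdot\rg\ge\frac12$ on $A(3s)$, and likewise $v\ge\frac12$ on $B(2s)$. So Lemma~\ref{lem:doubling} applies to convex subsets of these two caps.

We first show that the slab $T(3s)$ carries a definite fraction of the mass of $A(3s)$. If $x$ is a partner of $y\in A(s)^{y_1}\subset A(s)$, then
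\[
\tfrac23G(x,y_1)\le G(x,y)\le G(x_0,y)\le s,
\]
so $x\in B(2s)$. Next put $\bar x=\frac12(x_0+x_1)$. A point of $B(2s)^{\bar x}$ has the form $x=\frac13(x_0+x_1+\tilde x)$ with $\tilde x\in B(2s)$. If $y$ is a partner of such a point, then
\[
\tfrac13\bigl(G(x_0,y)+G(x_1,y)\bigr)\le G(x,y)\le G(x,y_1)\le s,
\]
so $y\in T(3s)$. Finally, $A(3s)^{y_0}\subset A(s)$. Lemmas~\ref{lem:doubling} and~\ref{lem:compare} turn these three facts into
\begin{equation}\label{eq:thick}
[A(3s)]\le D[A(s)]\le D^2[B(2s)]\le D^3[T(3s)].
\end{equation}
The left side is positive, because $A(3s)$ has interior and a nonzero doubling measure on $P$ charges every ball centered in $P$.

We now show that a thin slab carries little mass. Suppose that $r\ge3s$ and $6r\le G(x_1,y_0)$. The segment $[y_1,y_0]$ then contains a point $z\in T(6r)$ with $G(x_1,z)=6r$. Let
\[
\ell(y)=\la x_0-x_1,y\rg=G(x_1,y)-G(x_0,y).
\]
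On $T(6r)^z$ we have $\ell\ge4r-3s\ge3r$, and hence $\ell/u\ge3r$. On $T(r)$ we have $\ell\le r$, and hence $\ell/u\le2r$. So no ray meets both of these subsets of $T(6r)$, and
\[
[T(r)]\le[T(6r)]-[T(6r)^z]\le(1-D^{-1})[T(6r)].
\]
If $6^j\cdot3s\le G(x_1,y_0)$, iteration gives $[T(3s)]\le(1-D^{-1})^j[A(3s)]$. By \eqref{eq:thick}, this bounds $j$ in terms of $D$.
\end{proof}

\begin{prop}\label{prop:holder}
The function $\varphi=u^p/p$ lies in $C^{1,\epsilon}(\tC)$ for some $\epsilon>0$, and $\nabla\varphi(\tC)=\tC'$.
\end{prop}

\begin{proof}
Let $Q=\tC\cap\{1\le y_{n+1}\le2\}$. If $y_0,y_1\in Q$ have partners $x_0,x_1$, then $(x_i,y_i/u(y_i))$ are contact pairs. Since $u\sim1$ on $Q$, Proposition~\ref{prop:sym} with the indices exchanged gives a fixed $\epsilon\in(0,\min\{1,a/b\})$ such that
\begin{equation}\label{eq:bregman}
\epsilon\bigl(u(y_1)-\la x_0,y_1\rg\bigr)\le u(y_0)-\la x_1,y_0\rg .
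\end{equation}

Fix $w\in Q$, put $y(t)=y_0+t(w-y_0)$, and let $f(t)=u(y(t))-\la x_0,y(t)\rg\ge0$. If $x$ is a partner of $y(t)$, then $\la x-x_0,y(\cdot)\rg$ supports the convex function $f$ at $t$. Hence $tf'(t)-f(t)=u(y_0)-\la x,y_0\rg$ for almost every $t\in(0,1)$. Now \eqref{eq:bregman}, applied to $y_0$ and $y(t)$, reads $tf'\ge(1+\epsilon)f$. So $t^{-1-\epsilon}f(t)$ is nondecreasing, and
\begin{equation}\label{eq:growth}
0\le u-\la x_0,\cdot\rg\le Ct^{1+\epsilon}\quad\text{on }y_0+t(Q-y_0),\qquad 0<t\le1 .
\end{equation}

Fix a ball of radius $2\rho$ in $Q$. If $|y_0-y_1|\le t\rho$, then the sets $y_0+t(Q-y_0)$ and $y_1+t(Q-y_1)$ contain a common ball of radius $t\rho$. On this ball $|\la x_0-x_1,\cdot\rg|\le Ct^{1+\epsilon}$ by \eqref{eq:growth}, so $|x_0-x_1|\le Ct^\epsilon/\rho$. Thus the partner of each point of $Q$ is unique, and $\nabla u\in C^\epsilon(Q)$.

The map $\nabla\varphi=u^{a/b}\nabla u$ is therefore $C^\epsilon$ on $Q$, and it is homogeneous of degree $a/b\ge\epsilon$. It follows that it is $C^\epsilon$ on bounded subsets of $\tC$. Indeed, two points whose heights are within a factor of two can be rescaled into $Q$, and any other two satisfy $|y|+|z|\lesssim|y-z|$.

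Finally, any $x\in\tC'$ with $v(x)=1$ forms a contact pair with one of its partners $y$. Then $u(y)=1$ and $x=\nabla u(y)=\nabla\varphi(y)$. By homogeneity, $\nabla\varphi(\tC)=\tC'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:exist}, Lemma~\ref{lem:transport} and Proposition~\ref{prop:holder}.
\end{proof}

\begin{remark}
The conclusion of Proposition~\ref{prop:sym} is symmetric in $A$ and $B$, so the last argument also applies to $v$. Hence $\nabla\varphi:\tC\to\tC'$ is a homeomorphism, with H\"older continuous inverse $v^{b/a}\nabla v$.
\end{remark}

\section{Strongly partially oblique cones}\label{sec:partial}

Assume the hypotheses of Theorem~\ref{thm:partial}. Put $m=n-k$, and write $x=x'+x''$ with $x'\in L$ and $x''\in W$. Note that $b>a>m$. Also $1+\alpha\ge0$, since $h_P$ is bounded. As in \cite{CTY,CF,CFT}, we factor out the translations along $L$. We do so by maximizing
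\[
\cM_L(B)=\inf_{\xi\in L}\cM(B-\xi).
\]
This functional is invariant under dilations and under translations along $L$, and it does not decrease under saturation. Obliqueness enters only through the next lemma.

\begin{lem}\label{lem:lift}
There is $\delta>0$ such that every $x\in\tC'$ admits $\xi\in L$ with $|x-\xi|\le|x''|/\delta$ and $\la x-\xi,y\rg\ge\delta|x''||y|$ for all $y\in\tC$.
\end{lem}

\begin{proof}
We may assume that $x=x''$ is a unit vector. By obliqueness, $P$ is disjoint from the closed cone $H=\{y\in W:\la x,y\rg\le0\}$. So there is $z$ with $\la z,\cdot\rg>0$ on $P$ and $\la z,\cdot\rg\le0$ on $H$. The second condition gives $z''=\lambda x$ with $\lambda\ge0$, and $\lambda>0$ because $P$ meets $W$. Thus $z/\lambda=x-\xi$ with $\xi\in L$, and $\la x-\xi,\cdot\rg>0$ on $P$. The same $\xi$ works for nearby $x$, so compactness gives a uniform $\delta$.
\end{proof}

\begin{lem}\label{lem:center}
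For a competitor $B$, the function $\xi\mapsto\cM(B-\xi)$ is finite exactly on
\[
U_B=\{\xi\in L:u_B>\la\xi,\cdot\rg\text{ on }P\},
\]
and it attains a positive minimum there. If the minimum is at $\xi=0$, then
\begin{equation}\label{eq:center}
\int_{B^\circ}\frac{\la\eta,y\rg}{u_B(y)}\,d\mu=0\quad\text{for all }\eta\in L.
\end{equation}
\end{lem}

\begin{proof}
The set $U_B$ is open in $L$, lies in $\hat B$, and is nonempty by Lemma~\ref{lem:lift}. Put $w=u_B-\la\xi,\cdot\rg$. The factor $\nu(B-\xi)$ is constant, and $\mu((B-\xi)^\circ)=\frac1a\int_P(w_+)^{-a}h_P\,d\theta$ is positive. It is lower semicontinuous in $\xi$ by Fatou's lemma, and smooth on $U_B$.

Suppose that $w(\theta_0)\le0$ for some $\theta_0\in P$. On the convex hull of $\theta_0$ and a fixed interior ball of $P$, we have $w_+\lesssim|\theta-\theta_0|\lesssim\operatorname{dist}(\theta,\partial P)$. There the integrand is $\gtrsim|\theta-\theta_0|^{-n}$, so the integral is infinite. Hence the minimum is attained in $U_B$. If it is at the origin, differentiation gives $\int_P\la\eta,\cdot\rg u_B^{-a-1}h_P\,d\theta=0$, which is \eqref{eq:center}.
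\end{proof}

\begin{lem}\label{lem:bound}
Let $B$ be a saturated competitor with $\max_B|x''|=1$. After translating $B$ along $L$, there is an ellipsoid $E\subset L$, centered at the origin and containing the ball of radius $\delta/m$, such that
\[
B\subset\{x'\in CE,\ |x''|\le1\},\qquad u_B(y)\gtrsim|y|\ \text{ on }\tC,\qquad \cM(B)\lesssim|E|^{\frac1b-\frac1a}.
\]
The constants do not depend on $B$.
\end{lem}

\begin{proof}
Let $\Omega=B\cap L$. For $x\in B$, Lemma~\ref{lem:lift} gives $\xi\in L$ with $|x-\xi|\le1/\delta$ and
\begin{equation}\label{eq:ball}
\la\xi,y\rg+\delta|x''||y|\le u_B(y)\quad\text{on }\tC.
\end{equation}
As $B$ is saturated, $\Omega$ contains $\xi$, together with the ball in $L$ of radius $\delta|x''|$ around it. In particular, $\Omega$ contains a ball of radius $\delta$.

Translate $B$ so that $E\subset\Omega\subset mE$ for an ellipsoid $E$ centered at the origin. By symmetry, $mE$ contains the ball of radius $\delta$ around the origin. Every point of $B$ is within $1/\delta$ of $mE$. This gives the inclusion, and so $\nu(B)\lesssim|E|$.

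On $\tC$ we have $u_B\ge u_E$. Also $u_B\ge\delta|y|-mu_E$, by \eqref{eq:ball} with $|x''|=1$. Hence $u_B\gtrsim|y|+u_E$. Since $h_P$ is bounded and $a>m$, formula \eqref{eq:polar} and a linear change of variables give
\[
\mu(B^\circ)\lesssim\int_L\bigl(1+u_E(y')\bigr)^{-a}\,dy'\lesssim|E|^{-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:exist2}
There is a critical body.
\end{prop}

\begin{proof}
Take a maximizing sequence $B_j$ for $\cM_L$, normalized as in Lemma~\ref{lem:bound}. Since $b>a$ and $\sup\cM_L>0$, the volumes $|E_j|$ are bounded. The $E_j$ contain a fixed ball, so they are uniformly bounded, and so are the $B_j$. A subsequence converges to a set $B$ with $u_B\gtrsim|y|$ on $\tC$. As in Proposition~\ref{prop:exist}, for each $\xi\in U_B$ we have
\[
\cM(B-\xi)\ge\limsup\cM(B_j-\xi)\ge\sup\cM_L .
\]
So $B$ is a competitor and maximizes $\cM_L$. Saturate $B$, and translate it so that the minimum in Lemma~\ref{lem:center} is at the origin. Then $B$ is admissible, and $\cM(B)=\sup\cM_L$.

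Let $B_t$ and $u_t$ be as in Lemma~\ref{lem:variation}. For every $\xi\in U_{B_t}$, the tangent line inequality used in \eqref{eq:tangent} gives
\[
\mu\bigl((B_t-\xi)^\circ\bigr)\ge\mu(A)-a\int_A\Bigl(\frac{u_t-\la\xi,y\rg}{u}-1\Bigr)d\mu .
\]
By \eqref{eq:center}, the right side does not depend on $\xi$. Hence \eqref{eq:variation} holds with $\cM_L(B_t)$ on the left. Since $\cM_L(B_t)\le\cM(B)$, we conclude that $\Delta(\chi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Existence follows from Proposition~\ref{prop:exist2} and Lemma~\ref{lem:transport}. The regularity argument of Section~\ref{sec:strict} did not use obliqueness, and it used the compactness of $\Sigma$ only in Lemma~\ref{lem:doubling}. So it suffices to prove that lemma for $B$ when $\nu$ is doubling on $\tC'$.

Let $S\subset B\cap\{v\ge\frac12\}$ be compact and convex, let $z\in S$, and let $Q$ be the convex hull of $S\cup\{0\}$. Then $B\cap\bR_{>0}S\subset2Q$. For $x\in S$ and $0\le\lambda\le1$, the point $\frac23z+\frac\lambda3x$ is a positive multiple of $z+\frac{\lambda}{2+\lambda}(x-z)\in S^z$. Hence $Q^z\subset B\cap\bR_{>0}S^z$. By \eqref{eq:john},
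\[
[S]\le2^b\nu(Q)\lesssim\nu(Q^z)\le[S^z].
\]
Propositions~\ref{prop:sym} and~\ref{prop:holder} now apply without change.
\end{proof}

\end{document}
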